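\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\minv}{\mu^{-1}(\la)}
\newcommand{\Vlf}{V^{\ell\! f}}
\newcommand{\Xlf}{X^{\ell\! f}}
\newcommand{\Vss}{V^{ss}}
\newcommand{\Vst}{V^{st}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
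\end{center}

\noindent{\LARGE\bf Monomials, logarithmic forms,\\[2pt] and GIT quotients}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Proudfoot showed that the reduction of $T^*V$ by a torus at a regular value is an affine
bundle over the union of the orbifold GIT quotients of $V$. We give short, explicit proofs
of this theorem and of its cohomological companion for hypertoric varieties.
\end{quote}}
\bigskip

\noindent
An action of a torus $G$ on a smooth variety $V$ leads to two kinds of quotient.
Each equivariant ample line bundle gives a GIT quotient of $V$, and each regular value $\la$
of the moment map $\mu:T^*V\to\g^*$ gives a symplectic quotient $M_\la=\minv/G$.
The main theorem of \cite{P1} says that a single quotient of the second kind sees all the
generic quotients of the first. The link between them is the set $\Vlf\subseteq V$ of points
with finite stabilizer. We begin with the earlier work on which we draw.

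\vspace{.2cm}
\noindent{\bf Linear actions.}
The method of projecting $\minv$ to $V$ comes from Crawley-Boevey's study of quivers \cite{CB}.
When $V$ is a representation of a torus, Proudfoot and Webster \cite[3.6]{PW} observed that
$M_\la$ is an affine bundle over a toric prevariety, and Payne \cite[\S 5]{Pa} noted that it is
trivial on the toric charts. See also the survey \cite[\S 2.3]{P2}.

\vspace{.2cm}
\noindent{\bf General actions.}
For arbitrary $V$, the only proof that we know is the original one. It covers $\Vlf$ by stable
sets using the Hilbert--Mumford criterion, in the polyhedral form of Dolgachev and Hu \cite{DH}.
A state polyhedron is dilated and translated to make a given point stable, and is then perturbed
to remove the strictly semistable points. The image of $\minv$ in $V$ is found with an exact
sequence and the fixed point theorem for tori acting on affine spaces.

\vspace{.2cm}
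\noindent{\bf Orbit cones.}
Berchtold and Hausen \cite[\S 2]{BH} treat variation of GIT for tori in an elementary way, by
recording the weights of the homogeneous functions that are nonzero at a point. We borrow this
point of view, though we need only the linear span of those weights.

\vspace{.2cm}
Our purpose is to give a simpler proof of the general result (Corollary \ref{main}).

\begin{theorem*}[Proudfoot]
Glue the GIT quotients of $V$ that have no strictly semistable points along their common orbits.
For every regular value $\la$ of $\mu$, the space $M_\la$ is an affine bundle over the resulting
prevariety, modeled on its cotangent bundle.
\end{theorem*}

\noindent
The proof consists of writing down two expressions in homogeneous coordinates,
$$\prod_{j\in J}z_j^{a_j}\qquad\text{and}\qquad\sum_{j\in J}c_j\,\frac{dz_j}{z_j},$$
where $J$ indexes the coordinates that are nonzero at a point $p$. The monomial, with generic
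exponents, puts $p$ in a suitable GIT quotient in one step. No numerical criterion, polyhedron,
or perturbation is needed. The logarithmic form trivializes the bundle near $p$, in the manner of
Atiyah's local connections \cite{At}. It also exhibits a covector fixed by the stabilizer of $p$.
The idea of looking for such a covector is Proudfoot's, but we no longer need a fixed point
theorem to find it.

Section \ref{bundle} contains this argument, followed by two remarks on how the statement must
be read. Section \ref{cycles} treats the other theorem of \cite{P1}, that the cohomology of a
hypertoric variety is detected on the projective toric varieties with the same weights. There we
replace a computation with volume polynomials by an induction on the Gysin sequence.
Numbered references to \cite{P1} are for comparison only, and follow the arXiv version of
October 2005.

\section{A twisted cotangent bundle}\label{bundle}

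We work in the setting of \cite[\S 1]{P1}. Thus $k$ is any field, $V$ is a smooth $k$-variety
that is projective over an affine variety, $G$ is a torus acting on $V$, and $V$ carries some
equivariant ample line bundle. Points are geometric points, and $G_p$ is the stabilizer of $p$.
Two conventions are tacit in \cite{P1}, and we keep both. The torus is split, as can always be
arranged by extending $k$. Finite stabilizers have zero Lie algebra; this is automatic in
characteristic zero, and Remark \ref{charp} describes what happens without it.

For an equivariant ample line bundle $L$, the {\em semistable} set $\Vss(L)$ is the union of the
nonvanishing loci of the invariant sections of the powers $L^d$, $d>0$. These loci are affine.
The {\em stable} set $\Vst(L)$ consists of the orbits in $\Vss(L)\cap\Vlf$ that are closed in
$\Vss(L)$, and $L$ is {\em nice} if the two sets agree. The boundary of an orbit is made of
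orbits of smaller dimension, so
\begin{equation}\label{nice}
L\text{ is nice}\iff \Vss(L)\subseteq\Vlf.
\end{equation}
Let $\{X_i\mid i\in I\}$ be the quotients of the distinct nonempty stable sets of nice bundles.
From invariant theory we use only the existence of quotients \cite[Ch.~1, \S 2]{MFK}: if $G$ acts
with finite stabilizers on a variety covered by invariant affine open sets, then the spectra of
their invariant rings glue to a geometric quotient, possibly nonseparated.

Choose finitely many sections of a power of an equivariant ample bundle that embed $V$ in a
projective space, and replace them by their weight components. This makes $V$ a locally closed
subvariety of $\PP^{N-1}$, with $G$ scaling the coordinate $z_j$ by a character $w_j$.
The torus $\tilde G=G\times\Gm$ acts on the cone $\tilde V\subseteq\A^N\smallsetminus\{0\}$
over $V$ with weights $u_j=(w_j,1)$. A character $u=(\chi,m)$ of $\tilde G$ with $m>0$ defines an
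equivariant ample bundle $L_u$, namely $\mathcal O(m)$ twisted so that the invariant sections of
$L_u^d$ are the functions of weight $du$ on $\tilde V$.

For $p\in V$ and $J\subseteq\{1,\dots,N\}$, put
$$J(p)=\{j\mid z_j(p)\neq0\}\qquad\text{and}\qquad V_J=\{q\in V\mid J\subseteq J(q)\}.$$
Say that $J$ {\em spans} if $\{u_j\mid j\in J\}$ spans $\Char(\tilde G)_\Q$. The stabilizer in
$\tilde G$ of a lift $\tilde p\in\tilde V$ of $p$ is $\bigcap_{j\in J(p)}\ker u_j$, and it projects
isomorphically onto $G_p$. Hence $p\in\Vlf$ if and only if $J(p)$ spans.

\begin{lemma}\label{monomial}
The stable sets of the nice line bundles cover $\Vlf$.
\end{lemma}

\begin{proof}
Let $p\in\Vlf$ and $J=J(p)$. Since $J$ spans, there are positive integers $a_j$ such that
$u=\sum_{j\in J}a_ju_j$ lies in none of the finitely many proper subspaces spanned by subsets of
$\{u_1,\dots,u_N\}$; for instance, $a_j=t^j$ with $t\gg0$. The monomial $\prod_{j\in J}z_j^{a_j}$
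shows that $p\in\Vss(L_u)$.

For any $q\in\Vss(L_u)$, a function of some weight $du$ is nonzero at $\tilde q$. Then $du$ is
trivial on the stabilizer of $\tilde q$, so $u$ is in the span of $\{u_j\mid j\in J(q)\}$.
By the choice of $u$, the set $J(q)$ spans. Thus $L_u$ is nice by \eqref{nice}.
\end{proof}

It follows that the $X_i$, glued along their common orbits, form the prevariety
$$\Xlf=\Vlf/G.$$

An element $x\in\g$ generates vector fields on $V$ and $T^*V$, both written $\hat x$, and the
moment map is $\mu(p,\alpha)(x)=\alpha(\hat x_p)$. The differential of $\langle\mu,x\rangle$ is, up
to sign, the contraction of the symplectic form with $\hat x$. So if $\la$ is a regular value,
stabilizers of points of $\minv$ have zero Lie algebra, and in particular are finite.

\begin{proposition}\label{form}
For a regular value $\la$, the image of $\minv$ in $V$ is $\Vlf$. For each $p$ in this image,
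there is a $G$-invariant $1$-form $\theta$ on $V_{J(p)}$ with $\mu\circ\theta=\la$.
\end{proposition}

\begin{proof}
If $p\in\Vlf$, then $\g\to T_pV$ is injective, so $\la$ extends to a covector at $p$.

Conversely, let $\mu(p,\alpha)=\la$ and $J=J(p)$. Extend $\alpha$ to a covector on $\PP^{N-1}$,
write its pullback at $\tilde p$ as $\sum\zeta_j\,dz_j$, and put $c_j=\zeta_j\,z_j(\tilde p)$.
Pairing with the Euler field and with $\g$ gives
$$\sum_{j\in J}c_j=0\qquad\text{and}\qquad\sum_{j\in J}c_j\,dw_j=\la,$$
where $dw_j\in\g^*$ is the derivative of $w_j$. These linear equations are defined over $k$, so we
may replace $(c_j)$ by a solution in $k^J$. The first equation says that the invariant form
$$\theta=\sum_{j\in J}c_j\,\frac{dz_j}{z_j}$$
descends to $V_J$, and the second that $\mu\circ\theta=\la$. By invariance, $G_p$ fixes the point
$\theta(p)\in\minv$. Hence $G_p$ is finite.
\end{proof}

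Let $E=\mu^{-1}(0)|_{\Vlf}$. It is the kernel of the surjection $T^*\Vlf\to\Vlf\times\g^*$, and so
is a vector bundle of rank $\dim V-\dim G$. The quotient $E/G$ is the cotangent bundle of $\Xlf$.
Here, as is necessarily the case in \cite{P1}, bundles on $\Xlf$ are orbifold bundles, that is,
quotients of equivariant bundles on $\Vlf$. They are bundles in the ordinary sense wherever $G$
acts freely.

\begin{corollary}\label{main}
For a regular value $\la$, the geometric quotient $M_\la=\minv/G$ is an affine bundle over
$\Xlf=\bigcup_{i\in I}X_i$, modeled on $T^*\Xlf$.
\end{corollary}

\begin{proof}
The bundle $E$ acts on $\minv$ by addition of covectors. Over each $V_{J(p)}$, $p\in\Vlf$, the map
$\beta\mapsto\beta+\theta$ is an isomorphism $E\to\minv$ commuting with the actions of $E$ and $G$.
Now divide by $G$. The quotients exist because $E$ and $\minv$ are affine over $\Vlf$, which is
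covered by invariant affine open sets by Lemma \ref{monomial}.
\end{proof}

This completes the proof of the theorem. It also gives the transition functions, which are the
differences of the forms $\theta$.

\begin{example}
Let $\Gm$ act on $\A^2$ with weights $1$ and $-1$ on the coordinates $x$ and $y$. The monomials $x$
and $y$ give two GIT quotients, each a line with coordinate $s=xy$. The forms are $\la\,dx/x$ and
$-\la\,dy/y$. For $\la\neq0$, therefore, $M_\la$ consists of two copies of $T^*\A^1$, glued over
$s\neq0$ by adding $\la\,ds/s$.
\end{example}

\begin{remark}\label{charp}
Without the convention on finite stabilizers, the same proof shows that $M_\la$ is an affine bundle
over the open subset of $\Xlf$ where stabilizers have zero Lie algebra. This subset can be proper.
In characteristic $\ell>0$, let $\Gm$ act on $\A^2$ with weights $1$ and $\ell$. Then $\Xlf\cong\PP^1$,
but $\mu=z_1\zeta_1$, and the fiber over the regular value $1$ has no point with $z_1=0$.
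\end{remark}

\begin{remark}\label{separated}
Corollary \ref{main}, like \cite[1.5]{P1}, concerns the orbit space $\minv/G$. In \cite{P1} this
space is also identified with the GIT quotient of $\minv$ for any $L$. That is correct when $V$ is
affine: the orbits in $\minv$ are then closed, a power of $L$ has a nonzero invariant section on
any given orbit, and this section extends invariantly.

In general it can fail. Let $V$ be the total space of $\mathcal O(-1)^{\oplus2}$ over $\PP^1_\C$,
with charts $(s,x,y)$ and $(s',x',y')=(1/s,sx,sy)$. Let $\Gm^2$ act on $s,x,y$ with weights
$(-1,-1)$, $(1,0)$, $(0,1)$. The value $\la=(1,-1)$ is regular, since it is proportional to no
weight in either chart. The form
$$\frac{dx}{x}-\frac{dy}{y}=\frac{dx'}{x'}-\frac{dy'}{y'}$$
gives a section of $M_\la$ over $\big(\{xy\ne0\}\cup\{x'y'\neq0\}\big)/G$, which is a line with
doubled origin. So $M_\la$ is not separated, and is not a GIT quotient. The theorem must therefore
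be read as a statement about the orbit space.
\end{remark}

\section{A spanning set of cycles}\label{cycles}

Now let $k=\C$, and take all homology and cohomology with real coefficients. For each quotient
$Y/G$ considered here, $H_*(Y/G)$ agrees with the equivariant homology $H_*^G(Y)$. This is standard
for an affine $Y$ with finite stabilizers, and follows in general by Mayer--Vietoris. Since
$\minv\to\Vlf$ is a bundle with contractible fibers, restriction defines a map
$$\Psi:H^*(M_\la)\cong H^*(\Xlf)\to\bigoplus_{i\in I}H^*(X_i).$$

\begin{theorem}[{\cite[2.8]{P1}}]\label{injective}
If $G$ acts linearly on $V=\C^n$ and $\C[V]^G=\C$, then $\Psi$ is injective.
\end{theorem}

\begin{remark}
The proof in \cite{P1} starts from presentations of both sides by volume polynomials, the one for
$M_\la$ being due to Hausel and Sturmfels \cite{HS}. It then compares characteristic functions of
polyhedra. A parallel result in spline theory says that the local pieces of a multivariate spline
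and their derivatives span the Dahmen--Micchelli space \cite[Ch.~11]{DP}, which is dual to
$H^*_G(\Vlf)$ \cite{DPV}. We will not need to know any of these rings. Our tool, deletion and
contraction, is standard for splines and matroids, and has been used in hypertoric geometry, for
instance in \cite{DMS}. The device of sending one parameter to infinity appears in \cite[2.13]{P1}.
\end{remark}

\begin{remark}
The extension of Theorem \ref{injective} to nonlinear actions proposed in \cite[2.1]{P1} does not
hold. Let $\C^\times$ act on $\C^4$ with weights $0,1,2,3$, and let $V$ be the grassmannian of
$2$-planes. The Pl\"ucker weights are $1,2,3,3,4,5$. There are four quotients $X_i$, one for each
gap between consecutive weights, and each is an irreducible projective threefold. The target of
$\Psi$ thus has dimension $4$ in degree $6$. But $\Vlf$ is the complement of six points in a
fourfold, so $H^6_G(\Vlf)=H^6_G(V)$, which has dimension $b_0+b_2+b_4+b_6=5$.
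\end{remark}

For the induction we let $G$ be any diagonalizable group, possibly disconnected, acting on $\C^n$
by characters $w_1,\dots,w_n$. We view the $w_j$ in $W=\Char(G)\otimes\Q$. A point $z$ lies in
$\Vlf$ when $\{w_j\mid z_j\neq0\}$ spans $W$. Call $\chi\in W$ {\em generic} if it lies in no proper
subspace spanned by weights. For generic $\chi$ and $S\subseteq\{1,\dots,n\}$, put
$$Z(S,\chi)=\big\{z\in\C^S\;\big|\;\chi\in\cone(w_j\mid z_j\neq0)\big\}\big/G\;\subseteq\;\Xlf.$$
Semi-invariant polynomials are sums of semi-invariant monomials, so this is the GIT quotient of
$\C^S$ at a positive multiple of $\chi$. If nonempty, it is a connected Hausdorff orbifold, and it is
compact when the weights indexed by $S$ lie in an open half space. We call $Z(S,\chi)$ a
{\em toric cycle} if it is nonempty and compact.

\begin{proposition}\label{span}
If the weights that are nonzero in $W$ lie in an open half space, then the fundamental classes of
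the toric cycles span $H_*(\Xlf)$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$, the space $\Xlf$ is empty or is the point $Z(\emptyset,0)$.
If some $w_j$ is zero in $W$, then scaling $z_j$ deformation retracts $\Xlf$ onto $\{z_j=0\}$, and we
may drop that coordinate. So assume that no weight is zero. Then every $Z(S,\chi)$ is compact, and we
may number the weights so that $w_n$ spans an extremal ray of the cone that they generate.

Let $D=\{z_n=0\}\subseteq\Xlf$, and let $U$ be its complement. Then $D$ is the space $\Xlf$ for $G$
acting on $\C^{n-1}$. Setting $z_n=1$ identifies $U$ with the space $\Xlf$ for $\ker w_n$ acting on
$\C^{n-1}$. The weights of this last action are the images $\bar w_j\in W/\Q w_n$, and the nonzero
ones lie in an open half space because $w_n$ is extremal. The inductive hypothesis therefore applies
to both $D$ and $U$. The equivariant Gysin sequence of the smooth divisor $\{z_n=0\}\subseteq\Vlf$ reads
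$$H_r(U)\longrightarrow H_r(\Xlf)\longrightarrow H_{r-2}(D),$$
where the second map is intersection with $D$. By exactness, it suffices to prove two claims.

\vspace{.2cm}
{\em The class of each toric cycle of $D$ lifts to a multiple of the class of a toric cycle of $\Xlf$.}
Let the cycle be $Z(S,\chi)$, where $n\notin S$ and $\chi$ is generic for $w_1,\dots,w_{n-1}$. Then
$\chi$ is on the boundary of no cone generated by these weights. Moving it slightly, we may make it
generic for all $n$ weights without changing $Z(S,\chi)$. The toric cycle $Z(S\cup\{n\},\chi)$ then
meets $D$ transversely in $Z(S,\chi)$.

\vspace{.2cm}
{\em Each toric cycle of $U$ is a toric cycle of $\Xlf$.}
Let the cycle be $Z=Z(S,\bar\chi)$, and lift $\bar\chi\in W/\Q w_n$ to $\chi\in W$. A proper subspace
spanned by weights misses the line $\chi+\Q w_n$ if it contains $w_n$, and otherwise meets it at most
once. So $\chi+tw_n$ is generic for $t\gg0$. Moreover, for $t\gg0$ and every $T\subseteq S$,
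$$\bar\chi\in\cone(\bar w_j\mid j\in T)\iff\chi+tw_n\in\cone(w_j\mid j\in T\cup\{n\}).$$
Hence $Z=Z'\cap U$, where $Z'=Z(S\cup\{n\},\chi+tw_n)$. Thus $Z$ is a nonempty compact open subset
of the connected Hausdorff space $Z'$, and so $Z=Z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{injective}]
As there is no nonconstant invariant monomial, the origin is not in the convex hull of the weights,
so they lie in an open half space. A toric cycle $Z(S,\chi)$ is contained in
$Z(\{1,\dots,n\},\chi)$, which is one of the $X_i$ by \eqref{nice}. By Proposition \ref{span}, the map
$\bigoplus_i H_*(X_i)\to H_*(\Xlf)$ is surjective. Its transpose is $\Psi$.
\end{proof}

\end{document}
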